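\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathit{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}

\title{An elementary proof of the central limit theorem for weighted functionals of Gaussian processes with singular spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the central limit theorem of Ivanov, Leonenko, Ruiz-Medina and Savich for weighted nonlinear transformations of Gaussian stationary processes with several spectral singularities. The covariance is split into an integrable part and a positive definite remainder. After one integration by parts, the first is handled by the law of large numbers and the second by the Cauchy--Schwarz inequality. The argument covers all Hermite ranks, in discrete and continuous time. Under a nonresonance condition on the weights, it also covers arbitrarily strong singularities.
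\end{abstract}

\section{Introduction}\label{sec1}

Nonlinear functionals of a Gaussian stationary process can have non-Gaussian limits when the dependence is strong; see Dobrushin and Major~\cite{DM} and Taqqu~\cite{Ta}. For weaker dependence the limit is Gaussian. Breuer and Major~\cite{BM} proved this by computing all moments with the diagram formula, while Cuzick~\cite{Cu} and Berman~\cite{Be} used approximation by finitely dependent processes. The usual proof today (see \cite[Chapter~7]{NPbook} and the recent account in~\cite{MPZ}) goes through the fourth moment theorems of Nualart and Peccati~\cite{NuP} and Peccati and Tudor~\cite{PT}, or through the related Malliavin--Stein bounds~\cite{NP,NPP,NNP}.

Ivanov, Leonenko, Ruiz-Medina and Savich \cite[Theorem~5.1]{ILRS} established the asymptotic normality, as $T\to\infty$, of
\begin{equation}\label{zeta}
\bzeta_T=W_T^{-1}\int_0^T\mathbf{w}(t)\psi(\xi(t))\,\nu(dt),
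\end{equation}
for a Gaussian stationary process $\xi$ whose spectral density has several singularities. Here $\mathbf{w}=(w_1,\ldots,w_q)'$ is a real weight function, $\nu$ is Lebesgue or counting measure, and
\[
W_T=\operatorname{diag}(W_{iT})_{i=1}^q,\qquad W_{iT}^2=\int_0^Tw_i^2(t)\,\nu(dt).
\]
They embed $\xi$ in an isonormal process and apply the Peccati--Tudor theorem, whose hypothesis they verify by estimating contractions or, alternatively, diagrams.

This paper gives a direct proof of their theorem (Theorem~\ref{main} below). It starts from a known reduction. By Gaussian integration by parts, it suffices to show that a variable of the form
\begin{equation}\label{G0}
\iint R_T(t)R_T(s)\,B(t-s)\,g(\xi(t))\,\psi'(\xi(s))\,\nu(dt)\nu(ds)
\end{equation}
is close to its mean, where $B$ is the covariance of $\xi$ and $R_T$ is the normalized weight. This reduction is due to Nualart and Ortiz-Latorre~\cite{NO} and, in Stein's form, to Nourdin and Peccati~\cite{NP}. The unweighted version of \eqref{G0} appears in \cite[Section~3]{NNP}. The laborious step in such proofs is the bound on the variance of \eqref{G0}. One expands it, by the product formula for multiple integrals or by further Malliavin calculus, and then estimates the resulting fourfold integrals of products of covariances. Angst, Dalmao and Poly~\cite{ADP} avoid this computation in their work on total variation convergence, but they use the central limit theorem as an input.

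The new point is that this step can be dropped. We write $B=B_\eps+D_\eps$, with $B_\eps$ integrable and $D_\eps$ \emph{positive definite}. The contribution of $B_\eps$ to \eqref{G0} obeys the law of large numbers. The contribution of $D_\eps$ is a semi-inner product of $g(\xi)$ and $\psi'(\xi)$. Hence Cauchy--Schwarz bounds its first absolute moment by the same quantities that must be shown to be small in order to compute $\lim\E\bzeta_T\bzeta_T'$. Only the deterministic kernel is split, so, in contrast with \cite{Cu,Be}, no approximating process is constructed and no other central limit theorem is invoked. Apart from textbook analysis and probability, the proof uses only the three Hermite identities~\eqref{herm}. It relies on the form of the covariance assumed in~\cite{ILRS}, and is not claimed for every covariance allowed in~\cite{BM}.

Section~\ref{sec2} lists the assumptions on the process and defines the splitting. Section~\ref{sec3} introduces the weights and finds the limit variances. The theorem is stated and proved in Section~\ref{sec4}. Section~\ref{sec5} applies the same proof to a conjecture made in~\cite{ILRS}.

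\section{Processes with singular spectra and their covariances}\label{sec2}

The two time settings are treated together. In continuous time, $\bS=\Lambda=\R$ and $\nu$ is Lebesgue measure. In discrete time, $\bS=\mathbb{Z}$, $\nu$ is counting measure, $\int_0^T$ means $\sum_{t=1}^T$, and $\Lambda=(-\pi,\pi]$ with addition modulo $2\pi$. A covariance function (c.f.) $b$ has spectral density (s.d.) $h\ge0$ if $b(t)=\int_\Lambda e^{\ii\lambda t}h(\lambda)\,d\lambda$ for $t\in\bS$. Let $\varphi$ be the standard Gaussian density, and $H_j=(-1)^j\varphi^{(j)}/\varphi$ the Hermite polynomials. The assumptions are labelled as in~\cite{ILRS}.

\begin{itemize}
\item[(A1)] $\{\xi(t),t\in\bS\}$ is a real, measurable, mean-square continuous, stationary Gaussian process with mean $0$ and variance $1$.

\item[(A2)] Its c.f.\ is
\[
B(t)=\sum_{k=0}^rA_k\frac{\cos(\varkappa_kt)}{(1+t^2)^{\alpha_k/2}},
\]
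where $0\le\varkappa_0<\cdots<\varkappa_r$, $0<\alpha_k<1$, $A_k\ge0$ and $\sum_kA_k=1$. Put $\alpha=\min_k\alpha_k$.

\item[(A3)] $\psi\in L_2(\R,\varphi(x)\,dx)$ and $\E\psi(\xi(0))=0$. Thus, with $C_j=\int_\R\psi H_j\varphi\,dx$,
\[
\psi=\sum_{j\ge m}\frac{C_j}{j!}H_j,\qquad\sum_{j\ge m}\frac{C_j^2}{j!}<\infty,
\]
where the Hermite rank $m\ge1$ is the first index with $C_m\ne0$.

\item[(A4)] Either $m=1$ and $\alpha>1/2$, or $\alpha m>1$.
\end{itemize}

By (A4), each $j\ge m$ satisfies $j=1$ or $j\alpha>1$. We shall use the classical identities
\begin{equation}\label{herm}
H_j'=jH_{j-1},\qquad(H_{j-1}\varphi)'=-H_j\varphi,\qquad
\E H_j(\xi(t))H_l(\xi(s))=\mathbf{1}_{\{j=l\}}\,j!\,B^j(t-s).
\end{equation}

The splitting comes from Euler's integral
\[
(1+t^2)^{-a}=\int_0^\infty e^{-xt^2}\,\frac{x^{a-1}e^{-x}}{\Gamma(a)}\,dx,\qquad a>0,
\]
a familiar example of the Gaussian mixtures of Schoenberg~\cite{Sch}. Choose $k$ with probability $A_k$, then take $\varkappa=\pm\varkappa_k$ with a fair sign and, independently, $x$ with the Gamma$(\alpha_k/2)$ distribution. If $\rho$ is the law of $(\varkappa,x)$, then $B(t)=\int e^{\ii\varkappa t-xt^2}d\rho$. For $0<\eps\le1$ write
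\begin{equation}\label{split}
B=B_\eps+D_\eps,\qquad
B_\eps(t)=\int_{\{x>\eps\}}e^{\ii\varkappa t-xt^2}\,d\rho,\qquad
D_\eps(t)=\int_{\{x\le\eps\}}e^{\ii\varkappa t-xt^2}\,d\rho.
\end{equation}
Both parts are real and even, $B_\eps\to B$ pointwise as $\eps\downarrow0$, and
\begin{equation}\label{dom}
|B_\eps(t)|\le e^{-\eps t^2},\qquad|B_\eps(t)|,\ |B(t)|\le(1+t^2)^{-\alpha/2}.
\end{equation}
Moreover,
\begin{equation}\label{heat}
e^{-xt^2}=\int_\R e^{\ii\lambda t}p_x(\lambda)\,d\lambda,\qquad p_x(\lambda)=(4\pi x)^{-1/2}e^{-\lambda^2/(4x)},
\end{equation}
so $B$, $B_\eps$ and $D_\eps$ all have nonnegative s.d.'s. That of $B$ is
\[
f(\lambda)=\int p_x(\lambda-\varkappa)\,d\rho,
\]
with $p_x$ replaced by $\sum_{n\in\mathbb{Z}}p_x(\cdot+2\pi n)$ in discrete time. (The substitution $x=|\lambda-\varkappa|s/2$ gives the Bessel function formula for $f$ in~\cite{ILRS}.) The s.d.\ $f_\eps$ of $B_\eps$ is the same integral over $\{x>\eps\}$. There the integrand is uniformly bounded, so $f_\eps$ is bounded and continuous. Its $j$-fold convolution $f_\eps^{*(j)}$ on $\Lambda$ is therefore a bounded continuous s.d.\ of $B_\eps^j$. By monotone convergence,
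\begin{equation}\label{mono}
f_\eps^{*(j)}(\lambda)\uparrow f^{*(j)}(\lambda)\quad\text{as }\eps\downarrow0,\qquad\text{for every }\lambda\in\Lambda,\ j\ge1.
\end{equation}

\section{Weight functions and limit variances}\label{sec3}

Let $w_T^i(\lambda)=\int_0^Te^{\ii\lambda t}w_i(t)\,\nu(dt)$. By Plancherel's identity, $\int_\Lambda|w_T^i|^2d\lambda=2\pi W_{iT}^2$, so the matrix measure $\bmu_T$ of~\cite{ILRS} has entries
\[
\mu_T^{il}(d\lambda)=\frac{w_T^i(\lambda)\overline{w_T^l(\lambda)}}{2\pi W_{iT}W_{lT}}\,d\lambda,\qquad i,l=1,\ldots,q.
\]
In the following conditions, the bounds are uniform in $i$ and in $T\ge T_0$, for some $T_0$.

\begin{itemize}
\item[(B1)] As $T\to\infty$, $\bmu_T$ converges weakly to a finite, nonnegative definite matrix measure $\bmu$.
\item[(B2)] $W_{iT}^{-1}|w_T^i(\lambda)|$ is bounded on a fixed neighborhood of the points $\pm\varkappa_0,\ldots,\pm\varkappa_r$.
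\item[(B3)] $T^{1/2}W_{iT}^{-1}|w_i(t)|$ is bounded for $t\in[0,T]$ (for $t\in\{1,\ldots,T\}$ in discrete time).
\end{itemize}
In~\cite{ILRS} the neighborhood in (B2) is a particular one; any neighborhood will do here.

Fix $z\in\R^q$, and consider only $T\ge T_0$. Put $R_T(t)=\sum_iz_iw_i(t)/W_{iT}$ on the range of integration in \eqref{zeta} and $R_T(t)=0$ elsewhere, and let $\widehat R_T=\sum_iz_iw_T^i/W_{iT}$. By (B3), $|R_T|\le KT^{-1/2}$ for a constant $K$. Our estimates are expressed through
\[
Q_T(b)=\iint R_T(t)R_T(s)\,b(t-s)\,\nu(dt)\nu(ds).
\]
Clearly,
\begin{equation}\label{L1}
|Q_T(b)|\le K^2\int_\bS|b|\,d\nu.
\end{equation}
If $b$ has s.d.\ $h$, then
\begin{equation}\label{spec}
Q_T(b)=\int_\Lambda h\,|\widehat R_T|^2\,d\lambda=2\pi\int_\Lambda h(\lambda)\,z'\bmu_T(d\lambda)z\ge0.
\end{equation}
In particular, $Q_T$ is nonnegative on each term of the sum $B^j-B_\eps^j=\sum_{l=0}^{j-1}D_\eps B_\eps^{l}B^{j-1-l}$, since the s.d.\ of a product is the convolution of the s.d.'s. Hence
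\begin{equation}\label{order}
0\le Q_T(D_\eps B^{j-1})\le Q_T(B^j-B_\eps^j).
\end{equation}
Also, by \eqref{spec}, (B1) and \eqref{mono},
\begin{equation}\label{sj}
s_{j,\eps}:=\lim_{T\to\infty}Q_T(B_\eps^j)<\infty,\qquad
s_{j,\eps}\uparrow s_j:=2\pi\int_\Lambda f^{*(j)}(\lambda)\,z'\bmu(d\lambda)z\quad\text{as }\eps\downarrow0.
\end{equation}

The next lemma takes the place of \cite[Theorem~4.1]{ILRS}, where $f$ is truncated at a fixed height instead.

\begin{lemma}\label{var}
Assume \textup{(A2)} and \textup{(B1)--(B3)}. If $j=1$ or $j\alpha>1$, then
\begin{equation}\label{small}
\lim_{\eps\downarrow0}\,\limsup_{T\to\infty}Q_T(B^j-B_\eps^j)=0.
\end{equation}
Whenever \eqref{small} holds, $s_j<\infty$ and $Q_T(B^j)\to s_j$ as $T\to\infty$.
\end{lemma}

\begin{proof}
If $j\alpha>1$, then $\int|B^j-B_\eps^j|\,d\nu\to0$ by \eqref{dom} and dominated convergence, and \eqref{L1} gives \eqref{small}.

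Let $j=1$. By (B2), there are $\delta,L>0$ such that $|\widehat R_T(\varkappa+\lambda)|\le L$ for $|\lambda|\le\delta$ and all $\varkappa=\pm\varkappa_k$. By Plancherel's identity, the integral of $|\widehat R_T|^2$ over any interval of length $2\pi$ is at most $2\pi K^2$. For $x\le1$, the inequality $e^{-y}\le1/y$ gives $p_x(\lambda)\le2\lambda^{-2}$. Thus, for these $\varkappa$ and $x$,
\begin{equation}\label{bump}
\int_\R p_x(\lambda)\,|\widehat R_T(\varkappa+\lambda)|^2\,d\lambda\le L^2+\sum_{n\ge0}\frac{8\pi K^2}{(\delta+2\pi n)^2}=:K_1.
\end{equation}
By \eqref{heat}, the left-hand side is the value of $Q_T$ at the function $t\mapsto e^{\ii\varkappa t-xt^2}$. Integrating as in \eqref{split}, we get $Q_T(D_\eps)\le K_1\rho\{x\le\eps\}$, which tends to $0$ with $\eps$.

The last assertion follows from \eqref{sj} and
\[
s_{j,\eps}\le\liminf_{T\to\infty}Q_T(B^j)\le\limsup_{T\to\infty}Q_T(B^j)\le s_{j,\eps}+\limsup_{T\to\infty}Q_T(B^j-B_\eps^j).\qedhere
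\]
\end{proof}

\section{Asymptotic normality of weighted functionals}\label{sec4}

We can now state the theorem of Ivanov, Leonenko, Ruiz-Medina and Savich.

\begin{theorem}\label{main}
Under \textup{(A1)--(A4)} and \textup{(B1)--(B3)}, the vector $\bzeta_T$ converges in distribution to $N(0,\Xi)$ as $T\to\infty$, where
\begin{equation}\label{Xi}
\Xi=2\pi\sum_{j=m}^\infty\frac{C_j^2}{j!}\int_\Lambda f^{*(j)}(\lambda)\,\bmu(d\lambda).
\end{equation}
\end{theorem}

The statement in~\cite{ILRS} has a further condition (C), that the matrix integrals in \eqref{Xi} be positive definite. It will not be needed.

Put $\tau_T=\langle z,\bzeta_T\rangle=\int R_T(t)\psi(\xi(t))\,\nu(dt)$. By \eqref{herm},
\begin{equation}\label{vT}
v_T:=\E\tau_T^2=\sum_{j\ge m}\frac{C_j^2}{j!}\,Q_T(B^j).
\end{equation}
In the next two lemmas, $\psi=\sum_{j=m}^nc_jH_j$ is a polynomial, with $c_j=C_j/j!$. We set $g=\sum_{j=m}^nc_jH_{j-1}$ and, for bounded $b$,
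\[
G_T(b)=\iint R_T(t)R_T(s)\,b(t-s)\,g(\xi(t))\,\psi'(\xi(s))\,\nu(dt)\nu(ds).
\]
These variables have moments of all orders, which justifies the uses of Fubini's theorem below. By \eqref{herm}, $\E G_T(B)=v_T$. The first lemma is the reduction of~\cite{NO,NP}, proved here with one-variable calculus.

\begin{lemma}\label{ibp}
$\bigl|\E e^{\ii\tau_T}-e^{-v_T/2}\bigr|\le\frac12\,\E|G_T(B)-v_T|$.
\end{lemma}

\begin{proof}
Fix $t$. The Gaussian process $\eta(s)=\xi(s)-B(t-s)\xi(t)$ is uncorrelated with $\xi(t)$, hence independent of it. We have $\tau_T=P(\xi(t))$, where
\[
P(y)=\int R_T(s)\,\psi\bigl(\eta(s)+B(t-s)y\bigr)\,\nu(ds)
\]
is a real polynomial whose coefficients depend only on $\eta$. Since $(g\varphi)'=-\psi\varphi$, for real $u$,
\[
\int_\R\psi\,e^{\ii uP}\varphi\,dy=\ii u\int_\R g\,P'e^{\ii uP}\varphi\,dy.
\]
Averaging over $\eta$ gives
\[
\E\bigl[\psi(\xi(t))e^{\ii u\tau_T}\bigr]=\ii u\,\E\Bigl[g(\xi(t))\,e^{\ii u\tau_T}\int R_T(s)B(t-s)\psi'(\xi(s))\,\nu(ds)\Bigr].
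\]
Multiply by $\ii R_T(t)$ and integrate in $t$. For $\chi(u)=\E e^{\ii u\tau_T}$ we obtain $\chi'(u)=-u\,\E[G_T(B)e^{\ii u\tau_T}]$. Therefore
\[
\Bigl|\frac{d}{du}\bigl(e^{v_Tu^2/2}\chi(u)\bigr)\Bigr|\le u\,e^{v_T/2}\,\E|G_T(B)-v_T|,\qquad0\le u\le1.
\]
Integrate over $[0,1]$ and divide by $e^{v_T/2}$.
\end{proof}

The second lemma is the mean-square law of large numbers, applied at each lag. This is a standard device for periodograms; for the present model, compare \cite[Lemma~2]{ILRZ}.

\begin{lemma}\label{lln}
For fixed $\eps$, $\E|G_T(B_\eps)-\E G_T(B_\eps)|\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For $h\in\bS$, let $\gamma_h$ be the c.f.\ of the stationary process $Y_h(s)=g(\xi(s+h))\psi'(\xi(s))$. By Cauchy--Schwarz, $\gamma_h(t)$ is bounded uniformly in $h$ and $t$. Also, $\gamma_h(t)\to0$ as $|t|\to\infty$. Indeed, Gaussian moments depend continuously on the covariance matrix, and the covariances between $(\xi(0),\xi(h))$ and $(\xi(t),\xi(t+h))$ tend to zero. Now
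\[
G_T(B_\eps)=\int B_\eps(h)M_T(h)\,\nu(dh),\qquad M_T(h)=\int R_T(s+h)R_T(s)Y_h(s)\,\nu(ds),
\]
and
\[
\operatorname{Var}M_T(h)\le\frac{K^4}{T}\int_{|t|<T}|\gamma_h(t)|\,\nu(dt).
\]
The last expression is uniformly bounded and tends to $0$ for each $h$. Since $B_\eps$ is integrable, dominated convergence yields
\[
\E|G_T(B_\eps)-\E G_T(B_\eps)|\le\int|B_\eps(h)|\sqrt{\operatorname{Var}M_T(h)}\,\nu(dh)\to0.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

By (A4), Lemma~\ref{var} applies to every $j\ge m$. Suppose first that $\psi$ is a polynomial. Since $D_\eps$ is even and has a nonnegative s.d., the bilinear form
\[
[X,Y]=\iint R_T(t)R_T(s)\,D_\eps(t-s)\,X(t)Y(s)\,\nu(dt)\nu(ds)
\]
is symmetric and nonnegative definite on real, locally integrable functions. Thus $2|[X,Y]|\le[X,X]+[Y,Y]$. Apply this to the sample paths $X=g(\xi)$ and $Y=\psi'(\xi)$, and take expectations using \eqref{herm}:
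\begin{equation}\label{key}
2\,\E|G_T(D_\eps)|\le\sum_{j=m}^nc_j^2\,(1+j^2)\,(j-1)!\;Q_T(D_\eps B^{j-1}).
\end{equation}
As $G_T(B)=G_T(B_\eps)+G_T(D_\eps)$, Lemma~\ref{lln}, \eqref{key} and \eqref{order} give
\[
\limsup_{T\to\infty}\E|G_T(B)-v_T|\le\sum_{j=m}^nc_j^2\,(1+j^2)\,(j-1)!\,\limsup_{T\to\infty}Q_T(B^j-B_\eps^j).
\]
By \eqref{small}, the right-hand side tends to $0$ with $\eps$, so the left-hand side is $0$. From Lemma~\ref{ibp}, \eqref{vT} and Lemma~\ref{var} we conclude that
\begin{equation}\label{cf}
\lim_{T\to\infty}\E e^{\ii\tau_T}=e^{-\sigma^2(z)/2},\qquad\sigma^2(z)=\sum_{j\ge m}\frac{C_j^2}{j!}\,s_j.
\end{equation}

For general $\psi$ we truncate the Hermite series, as in~\cite{BM,ILRS}. Fix an integer $p>1/\alpha$. By \eqref{L1} and $|B|\le1$, for $j\ge p$ both $Q_T(B^j)$ and its limit $s_j$ are at most $K_2=K^2\int|B|^p\,d\nu<\infty$. In particular, $\sigma^2(z)<\infty$. Let $\tau_{T,n}$ be defined like $\tau_T$, with $\psi$ replaced by $\sum_{j=m}^nC_jH_j/j!$. For $n\ge\max(m,p)$,
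\[
\bigl|\E e^{\ii\tau_T}-\E e^{\ii\tau_{T,n}}\bigr|^2\le\E(\tau_T-\tau_{T,n})^2\le K_2\sum_{j>n}\frac{C_j^2}{j!}.
\]
Letting $T\to\infty$ and then $n\to\infty$ proves \eqref{cf} for $\psi$.

It remains to identify $\sigma^2(z)$. It is finite at the coordinate vectors, and $|\mu^{il}|\le(\mu^{ii}+\mu^{ll})/2$, so \eqref{Xi} converges absolutely and $\sigma^2(z)=z'\Xi z$. The matrices $\int f_\eps^{*(j)}d\bmu_T$ are real and symmetric, because $\mathbf w$ is real and $f_\eps^{*(j)}$ is even. Letting $T\to\infty$ and $\eps\downarrow0$ shows that $\Xi$ is real and symmetric too. Since $z$ was arbitrary, \eqref{cf} and L\'evy's continuity theorem complete the proof.\qed

\section{Final comments}\label{sec5}

In \cite[Section~6]{ILRS} it is conjectured that Gaussian limits persist for all $\alpha_k\in(0,1)$. Condition (A4) cannot simply be deleted from Theorem~\ref{main}. In continuous time, take $r=0$, $\varkappa_0=1$, $\alpha\le1/2$, $q=1$, $w\equiv1$ and $\psi=H_1+H_2$. Then (B1)--(B3) hold, with $\bmu$ the unit mass at $0$. But $B\notin L_2(\R)$, so $f^{*(2)}(0)=\int f^2\,d\lambda=\infty$ and $\Xi$ is infinite. The reason is that $H_2$ creates a new singularity at the frequency $\varkappa_0-\varkappa_0=0$, which (B2) does not control.

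The proof above gives the conjectured conclusion once the weights avoid such frequencies. It also shows that convergence of the covariance matrices to $\Xi$ is by itself sufficient.

\begin{theorem}\label{ext}
Assume \textup{(A1)--(A3)}, \textup{(B1)} and \textup{(B3)}. Then $\bzeta_T$ converges in distribution to $N(0,\Xi)$ under either of the following conditions:
\begin{itemize}
\item[\textup{(i)}] the bound in \textup{(B2)} holds on a neighborhood of the finitely many points $\pm\varkappa_{k_1}\pm\cdots\pm\varkappa_{k_j}$, where $0\le k_1,\ldots,k_j\le r$, $j\alpha\le1$ and $C_j\ne0$;
\item[\textup{(ii)}] the diagonal entries of $\Xi$ are finite, and $\E\bzeta_T\bzeta_T'\to\Xi$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (A4) and (B2) were used only to obtain \eqref{small}. That relation is needed only when $C_j\ne0$, and it holds without them when $j\alpha>1$. So let $C_j\ne0$ and $j\alpha\le1$.

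(i) By \eqref{split}, $B^j-B_\eps^j$ is a mixture of functions $e^{\ii\varkappa t-xt^2}$, with $x>0$ and $\varkappa$ among the listed points. Its total mass is $1-B_\eps^j(0)$, which tends to $0$ with $\eps$. On these functions $Q_T$ is uniformly bounded, by the argument for \eqref{bump} if $x\le1$ and by \eqref{L1} if $x>1$. This gives \eqref{small}.

(ii) By \eqref{order} and \eqref{sj}, $\liminf_TQ_T(B^l)\ge s_l$ for every $l$. By hypothesis, the sum \eqref{vT} tends to $\sum_lC_l^2s_l/l!<\infty$. Fatou's lemma, applied to the terms with $l\ne j$, then forces $Q_T(B^j)\to s_j$. Hence $Q_T(B^j-B_\eps^j)\to s_j-s_{j,\eps}$, and \eqref{small} follows from \eqref{sj}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} Angst, J., Dalmao, F. and Poly, G. (2023). A total variation version of Breuer--Major central limit theorem under $\mathbb{D}^{1,2}$ assumption. arXiv:2309.06265.

\bibitem{Be} Berman, S. M. (1992). A central limit theorem for the renormalized self-intersection local time of a stationary vector Gaussian process. \emph{Ann. Probab.} \textbf{20} 61--81.

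\bibitem{BM} Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} \textbf{13} 425--441.

\bibitem{Cu} Cuzick, J. (1976). A central limit theorem for the number of zeros of a stationary Gaussian process. \emph{Ann. Probab.} \textbf{4} 547--556.

\bibitem{DM} Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50} 27--52.

\bibitem{ILRS} Ivanov, A. V., Leonenko, N., Ruiz-Medina, M. D. and Savich, I. N. (2013). Limit theorems for weighted nonlinear transformations of Gaussian stationary processes with singular spectra. \emph{Ann. Probab.} \textbf{41} 1088--1114.

\bibitem{ILRZ} Ivanov, A. V., Leonenko, N. N., Ruiz-Medina, M. D. and Zhurakovsky, B. M. (2013). Estimation of harmonic component in regression with cyclically dependent errors. arXiv:1306.5392.

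\bibitem{MPZ} Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

\bibitem{NNP} Nourdin, I., Nualart, D. and Peccati, G. (2019). The Breuer--Major theorem in total variation: Improved rates under minimal regularity. arXiv:1907.05230.

\bibitem{NP} Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} \textbf{145} 75--118.

\bibitem{NPbook} Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge Univ. Press, Cambridge.

\bibitem{NPP} Nourdin, I., Peccati, G. and Podolskij, M. (2011). Quantitative Breuer--Major theorems. \emph{Stochastic Process. Appl.} \textbf{121} 793--812.

\bibitem{NO} Nualart, D. and Ortiz-Latorre, S. (2008). Central limit theorems for multiple stochastic integrals and Malliavin calculus. \emph{Stochastic Process. Appl.} \textbf{118} 614--628.

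\bibitem{NuP} Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} \textbf{33} 177--193.

\bibitem{PT} Peccati, G. and Tudor, C. A. (2005). Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}. \emph{Lecture Notes in Math.} \textbf{1857} 247--262. Springer, Berlin.

\bibitem{Sch} Schoenberg, I. J. (1938). Metric spaces and completely monotone functions. \emph{Ann. of Math.} \textbf{39} 811--841.

\bibitem{Ta} Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50} 53--83.

\end{thebibliography}

\end{document}
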